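\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\vphi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\con}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\nrm}[1]{\|#1\|}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
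\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}

\title[Small families and subsymmetric basic sequences]{Small families of finite sets\\ and subsymmetric basic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 05D10, 46B06, 46B15, 46B26}
\keywords{Compact families, Mahlo cardinals, spreading models, nonseparable Banach spaces}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brech, Lopez-Abad and Todorcevic that every infinite cardinal below the first Mahlo cardinal is the density of a reflexive Banach space without subsymmetric basic sequences. The spaces have $\ell_1^\al$-spreading models everywhere and no $\ell_1^{\al\cdot\om}$-spreading models. The families of finite sets behind them are defined in one step, by asking that their images in $\om$ under certain maps be small. The original theorem also asserts that all these cardinals carry a basis of homogeneous families. We show that this is true exactly for the cardinals below $\beth_{\vep_0}$, and that it holds up to the first Mahlo cardinal once the rank condition in the definition is made local.
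\end{abstract}
\maketitle

\section{Introduction}

Recall that a basic sequence $(x_k)_k$ in a Banach space is \emph{subsymmetric} if there is a constant $C$ such that
\[
\Big\|\sum_{i<n}c_ix_{k_i}\Big\|\le C\Big\|\sum_{i<n}c_ix_{l_i}\Big\|
\]
for all scalars $c_i$ and all increasing tuples $(k_i)_{i<n}$ and $(l_i)_{i<n}$. These sequences play the role of indiscernibles, and the question is how large a space can be without containing one. B. S. Tsirelson \cite{Tsi} found a separable reflexive example, and J. Ketonen \cite{Ke} showed that there is none above the first $\om$-Erd\H{o}s cardinal. An example of density $2^{\aleph_0}$ is due to E. Odell \cite{Od}, and a reflexive one to S. A. Argyros and P. Motakis \cite{ArMo}. J. Lopez-Abad and S. Todorcevic \cite{LoTo} proved that Ketonen's bound is optimal if one only looks at subsequences of a long weakly null basis.

The main theorem of C. Brech, J. Lopez-Abad and S. Todorcevic \cite{BrLoTo} makes two assertions about a cardinal $\ka$ below the first Mahlo cardinal. The first is that $\ka$ has a \emph{basis}, a collection of compact families of finite sets that have countable rank and can be multiplied. The second, deduced from the first, is the following, with $\iota(\om^\al)+\al\cdot\om$ in place of the smaller ordinal $\al\cdot\om$ (see Section~\ref{sec:def} for $\iota$).

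\begin{thmA}
Let $\ka$ be an infinite cardinal below the first Mahlo cardinal and let $1\le\al<\om_1$. There is a reflexive Banach space $\mk X$ of density $\ka$ with a long $1$-unconditional basis such that:
\begin{enumerate}[(a)]
\item every bounded sequence in $\mk X$ without norm convergent subsequences has an $\ell_1^\al$-spreading model subsequence;
\item $\mk X$ contains no $\ell_1^\be$-spreading model for $\al\cdot\om\le\be<\om_1$.
\end{enumerate}
In particular, $\mk X$ contains no subsymmetric basic sequence.
\end{thmA}

Our purpose is to give a short proof of Theorem A. The first assertion cannot be reproved as it stands, because \emph{it is false}. The Erd\H{o}s--Rado theorem shows in a few lines that $\beth_{\vep_0}$ has no basis, $\vep_0$ being the least solution of $\om^\vep=\vep$ (Proposition~\ref{prop:obstruction}). The induction in \cite{BrLoTo} treats strong limit cardinals by means of a proposition on disjoint unions which assumes regularity, so the singular ones are not covered. We prove the assertion for every cardinal for which it is true. We also prove it on the whole range for \emph{local bases}, where the upper bound on the rank is required only on some infinite subset of each infinite set.

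\begin{thmB}
\begin{enumerate}[(a)]
\item Every infinite cardinal below the first Mahlo cardinal has a local basis.
\item An infinite cardinal has a basis if and only if it is smaller than $\beth_{\vep_0}$.
\end{enumerate}
\end{thmB}

The proof in \cite{BrLoTo} builds a basis on a tree out of bases on its chains and on its sets of immediate successors. This needs a canonical form for sequences of finite subtrees, exponential rank estimates, and several principles that transfer bases between partial orderings. We do not transfer families at all. We code ordinals by branches of one tree and consider the maps that record where a branch leaves a given branch. Compositions of these maps send any infinite set onto a set with infinitely many integers. On a suitable subsequence of a given sequence of finite sets, finitely many of them describe all the others of the same length. So we may call a family \emph{small} when its images in $\om$ are small, and the multiplication and the rank estimate both reduce to facts about $\om$.

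Several ingredients are borrowed. The notion of multiplication, the fans and combs, and the maps $p_z,q_z$ (the operation $\wedge_{\mathrm{is}}$) come from \cite{BrLoTo}, and Lemma~\ref{lem:tree} replaces the canonical form theorem proved there. Measuring a finite set against an auxiliary branch, and the shape of the norm, come from \cite{ArMo}. Lemma~\ref{lem:regressive} is a version of the classical regressive injections below a non-Mahlo cardinal (compare \cite{HaKaSh}), and its recursion imitates Todorcevic's function $\varrho_0$ \cite{To}. Proposition~\ref{prop:obstruction} follows the pattern of M. Morley's omitting types theorem \cite{Mo}. No result of \cite{BrLoTo} is used.

Section~\ref{sec:def} contains the definitions and the obstruction to bases. Section~\ref{sec:tree} has two lemmas on trees. In Section~\ref{sec:small} we introduce small families and prove Theorem B(a). Theorem A is proved in Section~\ref{sec:banach}. Section~\ref{sec:rank} completes Theorem B(b). Theorem A does not depend on Subsections~\ref{sub:bases} and~\ref{sub:local} or on Section~\ref{sec:rank}.

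\section{Basic definitions}\label{sec:def}

A \emph{family} on a set $I$ will always be a nonempty collection of finite subsets of $I$ that is closed under subsets. It is compact in $2^I$ exactly when no infinite set has all its finite subsets in it. Every sequence in a compact family has a subsequence that is a $\De$-system. We write $\mc F\rest A=\{s\in\mc F:s\con A\}$ and $\mc F\sqcup\mc G=\{s\cup t:s\in\mc F,\ t\in\mc G\}$, and $\mc F\boxtimes n$ is the family of unions of at most $n$ members of $\mc F$. Given a sequence $(s_k)_k$ of sets and a set $x$ of indices, put $s_x=\bigcup_{k\in x}s_k$.

The \emph{rank} $\rk\mc F$ of a compact family is the largest $\xi$ such that the Cantor--Bendixson derivative $\mc F^{(\xi)}$ is nonempty. The rank of $s\in\mc F$ is the largest $\xi$ with $s\in\mc F^{(\xi)}$. The \emph{small rank} $\srk\mc F$ is the least value of $\rk(\mc F\rest A)$ for $A\con I$ infinite. Continuous images of compact spaces do not increase rank, and $\rk(\mc F\sqcup\mc G)$ is at most the Hessenberg sum of $\rk\mc F$ and $\rk\mc G$. If $(t_k)_k$ are pairwise disjoint finite sets, the \emph{trace}
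\[
\tr(\mc F;(t_k)_k)=\big\{\{k:s\cap t_k\ne\emptyset\}:s\in\mc F\big\}
\]
is a continuous image of $\mc F$, so it is a compact family of rank at most $\rk\mc F$.

A family on $\om$ is \emph{regular} if it is compact and spreading, that is, closed under moving the elements of a set to the right. For regular $\mc K$ and $\mc H$, let $\mc K\otimes\mc H$ consist of the unions of successive sets $u_1<\dots<u_n$ in $\mc K$ with $\{\min u_i\}_i\in\mc H$. We use the following standard facts (see \cite[\S3]{Ca}). The families $\mc K\sqcup\mc H$ and $\mc K\otimes\mc H$ and the nonempty derivatives of $\mc K$ are regular, $\rk(\mc K\otimes\mc H)=\rk\mc K\cdot\rk\mc H$, and $\srk\mc K=\rk\mc K$. There are regular families of every countable rank. The Schreier family $\mc S_\al$ of \cite{AlAr} is regular of rank $\om^\al$.

From now on $\ga$ denotes a countable ordinal $>\om$ that is closed under products, for instance $\al^\om$ with $\om\le\al<\om_1$. It is then also closed under Hessenberg sums.

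\subsection{Bases and local bases}\label{sub:bases}
Let $\iota(\al)=\om$ for finite $\al$. For infinite $\al$, let $\iota(\al)$ be the least $\vep>\al$ with $\om^\vep=\vep$.

\begin{definition}
Let $1\le\al<\om_1$, and let $\mc F\supseteq[I]^{\le1}$ be a compact family on $I$ with $\srk\mc F=\al$. It is \emph{$\al$-homogeneous} if $\rk\mc F<\iota(\al)$. It is \emph{locally $\al$-homogeneous} if every infinite subset of $I$ has an infinite subset $A$ with $\rk(\mc F\rest A)<\iota(\al)$. The family $\{\emptyset\}$ counts as $0$-homogeneous in both senses.
\end{definition}

\begin{definition}[\cite{BrLoTo}]
A \emph{basis} on $I$ is a collection $\mk B$ of homogeneous families on $I$ with the following properties.
\begin{enumerate}[(B.1)]
\item $\mk B$ contains the cubes $[I]^{\le n}$, and an $\al$-homogeneous family for each $\om\le\al<\om_1$.
\item $\mk B$ is closed under $\cup$ and $\sqcup$. It contains each homogeneous $\mc F\con\mc G\in\mk B$ with $\iota(\srk\mc F)=\iota(\srk\mc G)$.
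\item For each $\mc F\in\mk B$ and each regular $\mc H$ there is $\mc G\in\mk B$ with $\iota(\srk\mc G)=\iota(\srk\mc F\cdot\srk\mc H)$ such that
\begin{equation}\label{eq:mult}
\begin{gathered}
\text{every sequence in $\mc F$ has a subsequence $(t_k)_{k<\om}$}\\
\text{with $t_x\in\mc G$ for all $x\in\mc H$.}
\end{gathered}
\end{equation}
\end{enumerate}
Writing ``locally homogeneous'' for ``homogeneous'' throughout defines a \emph{local basis}.
\end{definition}

In \cite{BrLoTo}, (B.3) is required only for the regular families that are uniform. This does not affect the obstruction, which uses only (B.1).

\begin{proposition}\label{prop:obstruction}
If $\mc F$ is a compact family on $I$ with $\srk\mc F\ge\om$ and $\rk\mc F=\rho<\om_1$, then $|I|<\beth_{\om\cdot(\rho+1)}$. Hence no cardinal $\ka\ge\beth_{\vep_0}$ has a basis.
\end{proposition}

\begin{proof}
Colour each $s\in\mc F$ by its rank, and give one extra colour to all other finite sets. We show by induction on $\xi\le\rho$ that if $[A]^n$ has constant colour $\xi$ for some $n$, then $|A|<\beth_{\om\cdot(\xi+1)}$. The case $n=0$, $A=I$ gives the first statement.

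Suppose that $|A|\ge\beth_{\om\cdot(\xi+1)}$, and put $\mu=\beth_{\om\cdot\xi}$. The Erd\H{o}s--Rado theorem $\beth_n(\mu)^+\to(\mu^+)^{n+1}_{\aleph_0}$ \cite{ErRa} gives $B\con A$ of size $\mu$ such that $[B]^{n+1}$ has constant colour. Since $\rk(\mc F\rest B)\ge\om$, some member of $[B]^{n+1}$ is in $\mc F$, so this colour is an ordinal $\eta$. Each $s\in[B]^n$ is an accumulation point of the sets $s\cup\{b\}$ with $b\in B\setminus s$, so $\eta<\xi$. The inductive hypothesis now gives $|B|<\beth_{\om\cdot(\eta+1)}\le\mu$, a contradiction.

Finally, a basis contains an $\om$-homogeneous family. Its rank $\rho$ is less than $\iota(\om)=\vep_0$, and then $\om\cdot(\rho+1)<\vep_0$.
\end{proof}

\section{Sequences of finite sets of branches}\label{sec:tree}

Fix an infinite cardinal $\ka$, and let $X$ be the set of all functions $\ka\to\ka+1$. Their proper initial segments are called \emph{nodes} and are ordered by extension. For $A\con X$, let $T(A)$ be the set of nodes extended by some member of $A$. For distinct $a,z\in X$, let $\De(a,z)$ be the first coordinate at which they differ, and put
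\[
p_z(a)=a\rest(\De(a,z)+1),\qquad q_z(a)=z\rest(\De(a,z)+1).
\]
Also put $p_z(z)=q_z(z)=\emptyset$.

\begin{lemma}\label{lem:comb}
For every infinite $A\con X$ there are distinct $b_n\in A$ $(n<\om)$, a further point $z\in X$ and ordinals $\xi_n$ such that $\De(b_n,z)=\De(b_n,b_m)=\xi_n$ for $n<m$, and $(\xi_n)_n$ is constant (a \emph{fan}) or strictly increasing (a \emph{comb}). In particular, the nodes $p_z(b_n)$ are distinct.
\end{lemma}

\begin{proof}
By Ramsey's theorem, choose distinct $b_n\in A$ such that the order relation between $\De(b_k,b_l)$ and $\De(b_l,b_m)$ is the same for all $k<l<m$. It is not $>$, as the ordinals are well ordered. If it is $=$, then all the values $\De(b_k,b_l)$ coincide, and we remove one term and call it $z$. If it is $<$, then $\xi_k=\De(b_k,b_l)$ does not depend on $l>k$ and increases with $k$. Let $z$ extend all the nodes $b_k\rest\xi_k$.
\end{proof}

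A sequence $(s_k)_k$ of finite subsets of $X$ is \emph{stable} if $T(s_k)\cap T(s_l)\con T(s_m)$ whenever $k<l<m$. \emph{Every sequence has a stable subsequence.} Indeed, for fixed $a$ the sets $T(\{a\})\cap T(s_l)$ are initial segments of a well-ordered set, so they are nondecreasing along a subsequence. Arrange this for the finitely many $a\in s_0$, then for the points of the next surviving term, and so on.

We measure how well a map $g$ approximates a map $f$ on a set $A$ by
\[
\err(f,g;A)=\{f(a):a\in A,\ f(a)\ne g(a)\}.
\]

\begin{lemma}\label{lem:tree}
Let $(s_k)_{k\in M}$ be stable, and suppose that for each $z\in X$ the sets $p_z[s_k]$ lie in a compact family. Then there is a finite $Z\con X$ such that every $y\in X$ has some $z\in Z$ for which $\err(p_y,p_z;s_M)$ is covered by two of the sets $p_y[s_k]$, and $\err(q_y,q_z;s_M)$ by two of the sets $q_y[s_k]$.
\end{lemma}

\begin{proof}
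Let $R$ be the set of nodes that lie in $T(s_k)$ for at least two $k$. It is closed under initial segments. By stability, each of its nodes lies in $T(s_m)$ for almost all $m$.

We claim that $R$ has only finitely many maximal chains. Otherwise extend each of them to a member of $X$, and apply Lemma~\ref{lem:comb} to these extensions. As $b_n$ and $b_{n+1}$ extend incomparable nodes of $R$, the node $t_n=b_n\rest(\xi_n+1)$ is in $R$. Every $a$ extending $t_n$ has $p_z(a)=t_n$. So each of the infinitely many $t_n$ lies in almost all $p_z[s_m]$, against compactness.

Hence $R\con T(Z)$ for some finite nonempty $Z$. If $y\in Z$, take $z=y$. Otherwise take $z\in Z$ with $\xi=\De(y,z)$ largest. Then $t=y\rest(\xi+1)\notin R$, so all the points of $s_M$ that extend $t$ lie in a single $s_j$. Any other $a\in s_M$ has $\De(a,y)\le\xi$. If $\De(a,y)<\xi$, then $p_y(a)=p_z(a)$ and $q_y(a)=q_z(a)$. If $\De(a,y)=\xi$, then $q_y(a)=t$, and $p_y(a)$ is either $p_z(a)$ or $z\rest(\xi+1)$. Thus each error set has at most one element outside the image of $s_j$.
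\end{proof}

\section{Small families below the first Mahlo cardinal}\label{sec:small}

From now on we assume that no cardinal $\le\ka$ is Mahlo.

\subsection{Coding ordinals by branches}

\begin{lemma}\label{lem:regressive}
Let $\theta$ be inaccessible and not Mahlo. There are $h:\theta\to\theta\setminus\om$ with $h(\eta)>\eta$ for all $\eta$, and for each $\nu<\theta$ a regressive function $f_\nu$ on $(0,\nu]$, such that
\begin{equation}\label{eq:star}
\text{for each $\eta$, at most one $\xi\ge h(\eta)$ has $f_\nu(\xi)=\eta$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix a club $D\con\theta$ of singular cardinals. G\"odel's pairing function $\langle\cdot,\cdot\rangle$ maps $\xi\times\xi$ into $\xi$ for all $\xi\in D$. We first define regressive injections $g_\nu$ on $D\cap(\nu+1)$ by recursion. If $\nu\notin D$, this set is empty or has a largest element $\delta<\nu$, and we put $g_\nu=\emptyset$ or $g_\nu=g_\delta$. If $\nu\in D$, take a cofinal $C\con\nu$ of order type $\tau<\min C$, and put
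\[
g_\nu(\nu)=\langle\tau,0\rangle,\qquad g_\nu(\xi)=\big\langle\otp(C\cap\xi),\,g_{\min(C\setminus\xi)}(\xi)\big\rangle\quad(\xi\in D\cap\nu).
\]
Here $\otp(C\cap\xi)$ is smaller than both $\xi$ and $\tau$, and it determines $\min(C\setminus\xi)$. So $g_\nu$ is regressive and injective.

Extend $g_\nu$ to $f_\nu$ by $f_\nu(\xi)=\sup(D\cap\xi)$ for $\xi\notin D$, and let $h(\eta)$ be the first element of $D$ above $\eta$. If $\xi\notin D$ and $f_\nu(\xi)=\eta$, then $\eta<\xi<h(\eta)$. This gives \eqref{eq:star}.
\end{proof}

For each infinite ordinal $\theta\le\ka$ we now choose distinct branches $[\theta,\nu]\in X$ $(\nu<\theta)$, all with value $\theta$ at coordinate $0$. For $\theta=\om$ the choice is arbitrary. For $\theta>\om$ there are two cases. The objects $\la$, $h$ and $f_\nu$ below depend on $\theta$.

\smallskip
\noindent{\sc Case 1.} \emph{$\theta$ is not an inaccessible cardinal.} If $\theta$ is not a strong limit cardinal, let $\la$ be the least cardinal with $|\theta|\le2^\la$, and let $h(\xi)=\om$ for $\xi<\la$. Otherwise let $\la=\cf\theta$, and let $h:\la\to\theta\setminus\om$ be increasing and cofinal. Either way, $\la$ and the $h(\xi)$ are infinite and smaller than $\theta$, and $\prod_{0<\xi<\la}h(\xi)$ has at least $|\theta|$ elements. Choose distinct $[\theta,\nu]$ whose value at $\xi$ is less than $h(\xi)$ for $0<\xi<\la$, and is $0$ for $\xi\ge\la$.

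\smallskip
\noindent{\sc Case 2.} \emph{$\theta$ is inaccessible.} Take $h$ and $f_\nu$ from Lemma~\ref{lem:regressive}. Let $[\theta,\nu]$ equal $f_\nu$ on $(0,\nu]$ and $\theta$ elsewhere. Note that for $\nu<\nu'$ the branches $[\theta,\nu]$ and $[\theta,\nu']$ differ at $\nu+1$.

\smallskip
Let $I_\theta=\{[\theta,\nu]:\nu<\theta\}$ and $I=\bigcup_\theta I_\theta$. Then $|I|=|T(I)|=\ka$, and $I$ will be our index set. We identify $I_\om$ with $\om$.

Next we define maps $e_i$ $(i<\om)$ from nodes to $I$. Let $e_0$ be an injection of $T(I)$ into $I_\ka$. Given a node $t$ of length $\xi+1$, use the objects attached to $\theta=t(0)$ to put
\[
e_1(t)=[h(\xi),t(\xi)],\qquad e_2(t)=[\la,\xi].
\]
If the \emph{path} $\xi^0=\xi$, $\xi^{i+1}=t(\xi^i)$ decreases until it reaches $\xi^\ell=0$, put
\[
e_3(t)=[\om,\ell],\qquad e_{4+i}(t)=[h(\xi^{i+1}),\xi^i]\quad(i<\ell).
\]
Wherever these rules do not define an element of $I$, the value is $[\om,0]$.

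\begin{definition}
Let $P_d$ consist of the identity of $I$ and the maps $e_i\circ p_z,\ e_i\circ q_z:I\to I$ with $i\le d$ and $z\in X$. Put
\[
\Phi_0=\{\mathrm{id}\},\qquad\Phi_{d+1}=\{f\circ\vphi:f\in P_d,\ \vphi\in\Phi_d\},\qquad\Phi=\bigcup_d\Phi_d.
\]
\end{definition}

The sets $\Phi_d$ increase, and $\Phi_d\circ\Phi_{d'}\con\Phi_{d+d'}$.

\begin{lemma}\label{lem:descent}
For every infinite $A\con I$ there is $\vphi\in\Phi$ with $\vphi[A]\cap\om$ infinite.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comb}, some $e_0\circ p_z$ maps $A$ onto an infinite subset of $I_\ka$. So it suffices to show that if $A\con I_\theta$ is infinite and $\theta>\om$, then $\vphi[A]\cap I_{\theta'}$ is infinite for some $\vphi\in\Phi$ and $\theta'<\theta$. Take $b_n=[\theta,\nu_n]\in A$, $z$ and $\xi_n$ as in Lemma~\ref{lem:comb}. All $\xi_n$ are positive. They are below $\la$ in Case 1 and below $\theta$ in Case 2.

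For a fan with $\xi_n=\xi$, the values $b_n(\xi)$ are distinct, and all but at most one are below $h(\xi)$. So $e_1\circ p_z$ works, with $\theta'=h(\xi)$. For a comb in Case 1, $e_2\circ p_z$ works, with $\theta'=\la$.

Consider a comb in Case 2. Since $\xi_n<\xi_{n+1}\le\nu_{n+1}+1$, the branch $z$ agrees with $f_{\nu_{n+1}}$ on $(0,\xi_n]$. So on $(0,\sup_n\xi_n)$ it is regressive and satisfies \eqref{eq:star}. Let $\xi_n=\xi_n^0>\dots>\xi_n^{\ell_n}=0$ be the path of $q_z(b_n)=z\rest(\xi_n+1)$. If the $\ell_n$ are unbounded, then $e_3\circ q_z$ works. Otherwise we may assume that $\ell_n=\ell$ for all $n$. Let $i<\ell$ be largest with $\{\xi_n^i:n<\om\}$ infinite. Infinitely many of these ordinals have the same image $\xi_n^{i+1}=\eta$ under $z$. By \eqref{eq:star}, all but at most one of those are below $h(\eta)$. So $e_{4+i}\circ q_z$ works, with $\theta'=h(\eta)$.
\end{proof}

\subsection{The multiplication}

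For a family $\mc F$ on $I$, let $\Phi_d\mc F$ be the family $\{\vphi[s]:\vphi\in\Phi_d,\ s\in\mc F\}$.

\begin{definition}
A family $\mc F$ on $I$ is \emph{$\ga$-small} if, for every $d$, the family $(\Phi_d\mc F)\rest\om$ is contained in a regular family of rank $<\ga$.
\end{definition}

Cubes are $\ga$-small. The class of $\ga$-small families is closed under subfamilies, under $\sqcup$, and under $\mc F\mapsto\Phi_d\mc F$. By Lemma~\ref{lem:descent}, \emph{every $\ga$-small family is compact}. The following theorem is all that we shall need for Theorem A.

\begin{theorem}\label{thm:main}
Let $\mc F$ be $\ga$-small.
\begin{enumerate}[(a)]
\item For every regular $\mc H$ of rank $<\ga$ there is a $\ga$-small $\mc G\supseteq\mc F$ satisfying \eqref{eq:mult}.
\item Every sequence of pairwise disjoint members of $\mc F$ has a subsequence $(t_k)_k$ such that $\tr(\mc F;(t_k)_k)$ has rank $<\ga$.
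\end{enumerate}
\end{theorem}

We first iterate Lemma~\ref{lem:tree}.

\begin{lemma}\label{lem:approx}
Let $(s_k)_k$ be a sequence in a $\ga$-small family $\mc F$, and let $d<\om$. There are an infinite $M$ and a finite $\Psi\con\Phi_d$ such that every $\vphi\in\Phi_d$ has some $\psi\in\Psi$ with $\err(\vphi,\psi;s_M)\in(\Phi_d\mc F)\boxtimes2d$.
\end{lemma}

\begin{proof}
This is trivial for $d=0$. Suppose that $M$ and $\Psi$ work for $d$. Shrink $M$ so that $(\psi[s_k])_{k\in M}$ is stable for each $\psi\in\Psi$. Lemma~\ref{lem:tree} applies to these sequences, because the injection $e_0$ carries the sets $p_z[\psi[s_k]]$ into the compact family $\Phi_{d+1}\mc F$. It gives a finite $Q\con P_d$ such that for all $f\in P_d$ and $\psi\in\Psi$ there is $g\in Q$ with $\err(f,g;\psi[s_M])$ covered by two of the sets $f[\psi[s_k]]$. Given $f\circ\vphi\in\Phi_{d+1}$, choose $\psi$ for $\vphi$ and then $g$ for $f$ and $\psi$. We have
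\[
\err(f\circ\vphi,g\circ\psi;s_M)\con f[\err(\vphi,\psi;s_M)]\cup\err(f,g;\psi[s_M]),
\]
and the right side is covered by $2d+2$ members of $\Phi_{d+1}\mc F$. So $Q\circ\Psi$ works for $d+1$.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm:main}]
Fix regular families $\mc K_d\supseteq(\Phi_d\mc F)\rest\om$ of rank $<\ga$. Given a sequence in $\mc F$, apply Lemma~\ref{lem:approx} for $d=0,1,\dots$ in turn, pass to $\De$-systems in $\mc K_d$, and diagonalize. We obtain a subsequence $(t_k)_{k<\om}$ and finite sets $\Psi_d\con\Phi_d$ such that for every $d$:
\begin{enumerate}[(i)]
\item each $\vphi\in\Phi_d$ has some $\psi\in\Psi_d$ with $\err(\vphi,\psi;t_{[d,\om)})\in(\Phi_d\mc F)\boxtimes2d$;
\item for $\psi\in\Psi_d$, the sets $\psi[t_k]\cap\om$ $(k\ge d)$ form a $\De$-system with root $r^\psi$, and the remainders $u_k^\psi=(\psi[t_k]\cap\om)\setminus r^\psi$ are successive, with $u_k^\psi\con[k,\om)$.
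\end{enumerate}
Some of the $u_k^\psi$ may be empty.

(a) The family $\mc K_d'=(\mc K_d\boxtimes(3d+1))\sqcup(\mc K_d\otimes\mc H)$ is regular of rank $<\ga$. Hence
\[
\mc G=\{s\in[I]^{<\om}:\vphi[s]\cap\om\in\mc K_d'\text{ for all $d$ and all $\vphi\in\Phi_d$}\}
\]
is $\ga$-small. It contains $\mc F$ and does not depend on the sequence. Let $x\in\mc H$ and $\vphi\in\Phi_d$, and take $\psi$ from (i). Then
\begin{equation}\label{eq:cover}
\vphi[t_x]\con\bigcup_{k<d}\vphi[t_k]\ \cup\ \err(\vphi,\psi;t_{[d,\om)})\ \cup\ \psi[t_{x\setminus d}].
\end{equation}
The integers in the last set lie in $r^\psi\cup\bigcup_{k\in x\setminus d}u_k^\psi$. Here $r^\psi\in\mc K_d$, and the union of the $u_k^\psi$ is in $\mc K_d\otimes\mc H$ because $\mc H$ is spreading. So $\vphi[t_x]\cap\om\in\mc K_d'$, and $t_x\in\mc G$.

(b) Suppose that the $t_k$ are pairwise disjoint. We claim that for some $d$ the following holds: whenever $k\ge d$ and $a\in t_k$, there is $\psi\in\Psi_0\cup\dots\cup\Psi_d$ with $\psi(a)\in u_k^\psi$. Otherwise pick a counterexample $a_d$ for each $d$. By disjointness, $A=\{a_d:d<\om\}$ is infinite. Let $\vphi\in\Phi_d$ and take $\psi$ from (i). For $n\ge d$, if $\vphi(a_n)$ is an integer, it lies in the finite set $\err(\vphi,\psi;t_{[d,\om)})\cup r^\psi$. So $\vphi[A]\cap\om$ is finite for all $\vphi\in\Phi$, against Lemma~\ref{lem:descent}.

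Fix $d$ as in the claim. If $s\in\mc F$ meets $t_k$ and $k\ge d$, then $\psi[s]\cap\om\in\mc K_d$ meets $u_k^\psi$ for some $\psi\in\Psi_0\cup\dots\cup\Psi_d$. Therefore $\tr(\mc F;(t_k)_k)$ is contained in the $\sqcup$-union of $[\om]^{\le d}$ and the finitely many families $\tr(\mc K_d;(u_k^\psi)_{k\ge d})$. Each of these has rank $<\ga$.
\end{proof}

\subsection{Local bases}\label{sub:local}

\begin{proof}[\sc Proof of Theorem B(a)]
Let $\mk B$ consist of $\{\emptyset\}$ and all families $\mc F\supseteq[I]^{\le1}$ that are either contained in a cube or $\ga$-small for some $\ga<\iota(\srk\mc F)$. They are locally homogeneous, by Theorem~\ref{thm:main}(b) applied to singletons. Property (B.2) follows from the closure properties of small families, since $\cup$ and $\sqcup$ do not decrease the small rank.

For (B.3), take $\mc G=\{\emptyset\}$ if $\mc F$ or $\mc H$ is $\{\emptyset\}$. Otherwise let $\mu=\max\{\srk\mc F,\rk\mc H\}$, so that $\iota(\mu)=\iota(\srk\mc F\cdot\srk\mc H)$. If $\mu$ is finite, take $\mc G=\mc F\boxtimes\mu$. If not, choose $\ga<\iota(\mu)$ such that $\mc F$ is $\ga$-small and $\rk\mc H<\ga$, and take $\mc G$ from Theorem~\ref{thm:main}(a). Applying \eqref{eq:mult} and Theorem~\ref{thm:main}(b) to singletons gives $\mu\le\srk\mc G<\ga$. So $\iota(\srk\mc G)=\iota(\mu)$ and $\mc G\in\mk B$.

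For (B.1), let $\al\ge\om$, and let $\mc H\supseteq[\om]^{\le1}$ be regular of rank $\al$. Apply Theorem~\ref{thm:main}(a) to $[I]^{\le1}$ and $\mc H$, with $\ga=\al^\om$, to get $\mc G$. Choose distinct $a_k\in I$ with $\{a_k:k\in x\}\in\mc G$ for all $x\in\mc H$. The family $\{s\in\mc G:\{k:a_k\in s\}\in\mc H\}$ is a copy of $\mc H$ on $\{a_k\}_k$ and agrees with $\mc G$ off this set. So it has small rank $\al$ and belongs to $\mk B$.
\end{proof}

\section{Spaces without subsymmetric sequences}\label{sec:banach}

A bounded sequence $(x_k)_k$ in a real Banach space is an \emph{$\ell_1^\al$-spreading model} with constant $c>0$ if $\nrm{\sum_{k\in F}c_kx_k}\ge c\sum_{k\in F}|c_k|$ for all $F\in\mc S_\al$ and all scalars $c_k$. This property passes to subsequences. We use the following quantitative form of Pt\'ak's lemma.

\begin{enumerate}
\item[(P)] Let $\delta<\be<\om_1$ and $\vep>0$, and let $\mc T$ be a compact family of rank $<\om^\delta$ on an infinite $M\con\om$. There are $F\in\mc S_\be\rest M$ and convex coefficients $(c_k)_{k\in F}$ with $\sum_{k\in F\cap u}c_k<\vep$ for all $u\in\mc T$.
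\end{enumerate}
With $\mc S_\delta$ in place of $\mc T$, this is proved in \cite[\S3]{OdToWa}. The statement follows because, by Gasparis's dichotomy \cite{Ga}, $\mc T\rest N\con\mc S_\delta$ for some infinite $N\con M$.

Fix $1\le\al<\om_1$ and let $\ga=\om^{\al\cdot\om}$. Let $K$ be the least set of functionals on $c_{00}(\{1,2,\dots\})$ that contains the coordinate functionals and their negatives, and contains $\frac12\sum_if_i$ whenever the $f_i\in K$ have successive supports and $\{\min\supp f_i\}_i\in\mc S_\al$. The Tsirelson space $T_\al$ is the completion under $\nrm v_T=\sup_{f\in K}f(v)$. It is reflexive, its unit vectors form a normalized $1$-unconditional basis, and
\begin{equation}\label{eq:tsirelson}
\nrm v_T\ge\frac12\sum_i\nrm{v\rest E_i}_T
\end{equation}
for successive intervals $E_i$ with $\{\min E_i\}_i\in\mc S_\al$ (see \cite{ArDe}). Put $\mc R_0=[\om]^{\le1}$ and $\mc R_{j+1}=\mc R_j\otimes\mc S_\al$. These families have rank $<\ga$. We recall a standard estimate.

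\begin{lemma}\label{lem:tsirelson}
For all $f\in K$ and $j<\om$ there is $u\in\mc R_j$ such that $|f(v)|\le2^{-j}\nrm v_T$ whenever $v$ is supported on an interval disjoint from $u$.
\end{lemma}

\begin{proof}
We find such a set with $\min\supp f\in u\con\supp f$, by induction on $j$. If $j=0$ or $\supp f$ is a singleton, take $u=\{\min\supp f\}$. If $f=\frac12\sum_if_i$, take the union of the sets obtained for the $f_i$ and $j-1$. An interval disjoint from this union meets the support of at most one $f_i$.
\end{proof}

\subsection{The space $\mk X$}
Using Theorem~\ref{thm:main}(a), choose $\ga$-small families $\mc F_1=[I]^{\le1}\con\mc F_2\con\cdots$ such that $\mc F_n\boxtimes4\con\mc F_{n+1}$ and \eqref{eq:mult} holds with $\mc F=\mc F_n$, $\mc G=\mc F_{n+1}$ and $\mc H=\mc S_\al$. For $y\in c_{00}(I)$ put
\[
\nrm y_n=\max_{s\in\mc F_n}\sum_{a\in s}|y(a)|,\qquad W(y)=(2^{-n}\nrm y_n)_{n\ge1}\in T_\al,\qquad\nrm y=\nrm{W(y)}_T.
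\]
The completion $\mk X$ has density $\ka$, and the unit vectors form a $1$-unconditional basis of it. A sequence in $c_{00}(I)$ is called \emph{disjoint} if its terms have pairwise disjoint supports.

\begin{lemma}\label{lem:lower}
Every bounded disjoint sequence $(y_k)_k$ with $\inf_k\nrm{y_k}>\delta>0$ has an $\ell_1^\al$-spreading model subsequence.
\end{lemma}

\begin{proof}
Suppose first that $\nrm{y_k}_n\not\to0$ for some $n$. Passing to a subsequence, we find $c>0$ and $t_k\in\mc F_n$ with $t_k\con\supp y_k$ and $\sum_{a\in t_k}|y_k(a)|\ge c$, such that $t_F\in\mc F_{n+1}$ for all $F\in\mc S_\al$. Then $\nrm{\sum_{k\in F}c_ky_k}\ge2^{-n-1}c\sum_{k\in F}|c_k|$.

Otherwise $W(y_k)\to0$ coordinatewise. Passing to a subsequence, we find successive finite intervals $E_k\con[k,\om)$ with $\nrm{W(y_k)\rest E_k}_T\ge\delta$. If $F\in\mc S_\al$ and $y=\sum_{k\in F}c_ky_k$, then $W(y)\ge|c_k|W(y_k)$ coordinatewise for each $k\in F$. So \eqref{eq:tsirelson} gives $\nrm y\ge\frac\delta2\sum_{k\in F}|c_k|$.
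\end{proof}

\begin{lemma}\label{lem:upper}
Let $(y_k)_{k\in M}$ be an infinite disjoint sequence in the unit ball of $\mk X$, let $\al\cdot\om\le\be<\om_1$, and let $\vep>0$. There are $F\in\mc S_\be\rest M$ and convex coefficients $c_k<\vep$ $(k\in F)$ with $\nrm{\sum_{k\in F}c_ky_k}\le6\vep$.
\end{lemma}

\begin{proof}
Shrinking $M$, we may assume that $W(y_k)\to w$ weakly in $T_\al$, and that $\nrm{W(y_k)-w-v_k}_T<\vep$, where the vectors $v_k$ have norm at most $2$ and are supported on successive finite intervals $E_k$. Choose $n\ge1$ with $\nrm{w\rest(n,\om)}_T<\vep$. Every convex combination $y=\sum c_ky_k$ satisfies $W(y)\le\sum c_kW(y_k)$ coordinatewise. Treating the first $n$ coordinates of $W(y)$ separately, we get
\begin{equation}\label{eq:split}
\nrm y\le\nrm y_n+2\vep+\Big\|\sum c_kv_k\Big\|_T.
\end{equation}

Choose $m$ with $2^{m-n}\vep>1$. There cannot be $4^m$ disjoint sets $s\in\mc F_n$ with $\sum_{a\in s}|y_k(a)|>\vep$. Indeed, their union would be in $\mc F_{n+m}$, giving $\nrm{y_k}\ge2^{-n-m}4^m\vep>1$. Removing such sets one at a time, we find $t_k\in\mc F_{n+m}$ with $t_k\con\supp y_k$ and $\nrm{y_k\rest(I\setminus t_k)}_n\le\vep$. By Theorem~\ref{thm:main}(b), we may shrink $M$ so that $\mc T_1=\tr(\mc F_{n+m};(t_k)_{k\in M})$ has rank $<\ga$. Choose $j$ with $2^{1-j}\le\vep$. The family $\mc T_2=\tr(\mc R_j;(E_k)_{k\in M})$ also has rank $<\ga$.

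Thus $\mc T=\mc T_1\cup\mc T_2\cup[M]^{\le1}$ has rank $<\om^{\al\cdot i}$ for some $i<\om$. By (P), there are convex coefficients supported on some $F\in\mc S_\be\rest M$ that give mass less than $2^{-n}\vep$ to every member of $\mc T$. Since $\nrm{y_k}_n\le2^n$, we have $\nrm y_n\le\vep+2^n\cdot2^{-n}\vep=2\vep$. By Lemma~\ref{lem:tsirelson}, $\nrm{\sum c_kv_k}_T\le2^{1-j}+2\cdot2^{-n}\vep\le2\vep$. Now apply \eqref{eq:split}.
\end{proof}

\begin{proof}[\sc Proof of Theorem A]
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, no normalized disjoint sequence is equivalent to the unit basis of $c_0$ or of $\ell_1$. James's theorem on unconditional bases \cite[\S1.c]{LiTz} shows that any countably many unit vectors span a reflexive space. So $\mk X$ is reflexive.

Let $(x_k)_k$ be a bounded sequence, say with $\nrm{x_k}\le1/3$. There are an infinite $M$, a vector $x$ and a disjoint sequence $(y_k)_{k\in M}$ in the unit ball such that $x_k\to x$ weakly and $\nrm{x_k-x-y_k}\to0$ along $M$.

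(a) If $(x_k)_k$ has no norm convergent subsequence, then $\liminf\nrm{y_k}>0$. By Lemma~\ref{lem:lower}, we may assume that $(y_k)_{k\in M}$, enumerated increasingly, is an $\ell_1^\al$-spreading model with some constant $c$. Take a finite $r\con I$ with $\nrm{x\rest(I\setminus r)}<c/4$. For all large $k\in M$, the vector $y_k$ vanishes on $r$ and $\nrm{x_k\rest(I\setminus r)-y_k}<c/2$. Restriction to $I\setminus r$ is a contraction, so these $x_k$ form an $\ell_1^\al$-spreading model with constant $c/2$.

(b) Given $\vep>0$, shrink $M$ so that $\nrm{x_k-x-y_k}<\vep$ on $M$, and take $F\in\mc S_\be$ and $(c_k)_{k\in F}$ from Lemma~\ref{lem:upper}. Since all $c_k<\vep$, there are signs $\sigma_k$ with $|\sum\sigma_kc_k|\le\vep$. By unconditionality, $\nrm{\sum_{k\in F}\sigma_kc_kx_k}\le8\vep$, while $\sum_{k\in F}|\sigma_kc_k|=1$. So $(x_k)_k$ is not an $\ell_1^\be$-spreading model.

Finally, a subsymmetric basic sequence is bounded and separated, so (a) applies to it. As $\mc S_\al$ contains arbitrarily large sets, the sequence would be equivalent to the unit basis of $\ell_1$. This is impossible in a reflexive space.
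\end{proof}

\section{The cardinals that have a basis}\label{sec:rank}

It remains to bound ranks globally when $\ka<\beth_{\vep_0}$. We do this by limiting the branching of the sets in our families. For $A\con X$, let $\dim A$ be the least $n$ such that $T(A)$ contains no order-isomorphic copy of the binary tree $2^{\le n}$ (and $\infty$ if there is no such $n$). This is a version of the Horton--Strahler number. Singletons have dimension $1$, and larger sets have dimension at least $2$.

\begin{lemma}\label{lem:dim}
We have $\dim(A\cup B)\le\dim A+\dim B$. If $(s_k)_{k\in M}$ is stable and $\dim s_k\le n$ for all $k$, then $\dim s_M\le2n$.
\end{lemma}

\begin{proof}
Let $m=\dim A$ and $n=\dim B$ be finite. A copy of $2^{\le m+n}$ in $T(A\cup B)$ has a node on its $m$th level outside $T(A)$. The copy of $2^{\le n}$ that starts at this node lies in $T(B)$, which is impossible.

For the second statement, let $R$ be as in the proof of Lemma~\ref{lem:tree}. Each finite subset of $R$ lies in some $T(s_k)$. So a copy of $2^{\le2n}$ in $T(s_M)$ has a node on its $n$th level outside $R$. The copy of $2^{\le n}$ that starts there lies in a single $T(s_k)$, which is again impossible.
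\end{proof}

Call a family $\mc F$ \emph{$\ga$-thin} if it is $\ga$-small and $\dim$ is bounded on each $\Phi_d\mc F$, say by $n_d$. Cubes are thin, and thin families are closed under subfamilies, $\sqcup$ and $\mc F\mapsto\Phi_d\mc F$.

\emph{If $\mc F$ is $\ga$-thin, then the family $\mc G$ in Theorem~\ref{thm:main}(a) can be taken $\ga$-thin.} Indeed, in the diagonalization we may also make $(\psi[t_k])_{k\ge d}$ stable for each $\psi\in\Psi_d$. Then \eqref{eq:cover} and Lemma~\ref{lem:dim} give $\dim\vphi[t_x]\le(3d+2)n_d$ for $\vphi\in\Phi_d$. So we may add the conditions $\dim\vphi[s]\le(3d+2)n_d$ to the definition of $\mc G$.

Assume now that $\ka<\beth_{\om_1}$, so that only Case 1 occurs in the coding. Let $\eta(\theta)$ be the least $\eta$ with $\theta\le\beth_\eta$. Our choice of $\la$ and $h$ for $\theta>\om$ ensures that $\eta(\la)$ and all $\eta(h(\xi))$ are smaller than $\eta(\theta)$.

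\begin{lemma}\label{lem:rank}
Every $\ga$-thin family on $I_\theta$ has rank less than $\ga^{\om^{\eta(\theta)+1}}$.
\end{lemma}

\begin{proof}
A \emph{potential} on a family is an ordinal-valued function $\pi$ with $\pi(s)>\pi(s')$ whenever $s\subsetneq s'$. The supersets of $s$ form a neighbourhood of $s$, so by induction the rank of $s$ is at most $\pi(s)$. We show by induction on $\eta(\theta)$ that each $\ga$-thin $\mc F$ on $I_\theta$ has a potential with values below the stated bound.

For $\theta=\om$, take a regular $\mc K\supseteq\mc F$ of rank $<\ga$. If $s\subsetneq s'\in\mc K^{(\xi)}$, then $s\cup\{m\}\in\mc K^{(\xi)}$ for all large $m$, so $s\in\mc K^{(\xi+1)}$. Hence the rank in $\mc K$ is a potential.

Let $\theta>\om$ and $\rho=\ga^{\om^{\eta(\theta)}}$. For infinite $\mu$ with $\eta(\mu)<\eta(\theta)$, the inductive hypothesis gives a potential $\pi_\mu<\rho$ on $(\Phi_3\mc F)\rest I_\mu$. It suffices to find, for each $n\ge1$, a potential $o_n<\rho^{2n}$ on $\mc D_n=\{s\in\mc F:\dim s\le n\}$. This is trivial for $n=1$. Given $o_n$, we may take it positive on $\mc D_n$ and extend it by $0$ to all other finite sets.

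Let $s\in\mc D_{n+1}$. For a node $t$, let $|t|$ be its length and $s^t$ the set of members of $s$ that extend $t$. Let $S(s)$ be the set of nodes $t$ such that $\dim s^t>n$ and two members of $s^t$ differ at $|t|$. For each such $t$ there is a copy of $2^{\le n}$ in $T(s)$ with root $t$. Since $\dim s\le n+1$, the finite set $S(s)$ is therefore a chain. Let $U(s)$ consist of the empty node and all immediate successors in $T(s)$ of nodes of $S(s)$. Put
\[
L(s)=\{[\la,|t|]:t\in S(s)\},\qquad N_t(s)=\{[h(|t|),a(|t|)]:a\in s^t\}\quad(t\in S(s)).
\]
These sets are in $\Phi_3\mc F$. Indeed, $L(s)\con e_2[p_z[s]]$ if $z$ extends the longest node of $S(s)$, and $N_t(s)\con e_1[p_z[s]]$ if $z$ extends $t^\frown\ka$. Using Hessenberg sums, assign to $s$ the triple
\[
\Big(\pi_\la(L(s)),\ \bigoplus_{t\in S(s)}\pi_{h(|t|)}(N_t(s)),\ \bigoplus_{u\in U(s)}o_n(s^u)\Big)\in\rho\times\rho\times\rho^{2n}.
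\]
The lexicographic order on this product has type $\rho^{2n+2}$. So it remains to see that the triple decreases from $s$ to $s'$ whenever $s\subsetneq s'\in\mc D_{n+1}$.

Clearly $S(s)\con S(s')$. If this inclusion is strict, the first coordinate drops. If $S(s)=S(s')$ but $U(s)\ne U(s')$, the second drops. In the remaining case the first two coordinates are unchanged, and no term of the third increases. Take $a\in s'\setminus s$ and the longest $u\in U(s')$ extended by $a$. If $\dim(s')^u>n$, the longest common initial segment of $(s')^u$ would be in $S(s')$, and its successor along $a$ would be a longer member of $U(s')$. So $s^u\subsetneq(s')^u\in\mc D_n$, and the third coordinate drops.
\end{proof}

\begin{proof}[\sc Proof of Theorem B(b)]
One direction is Proposition~\ref{prop:obstruction}. For the other, let $\ka<\beth_{\vep_0}$, and repeat the proof of Theorem B(a) with $\ga$-thin families on $I_\ka$ in place of $\ga$-small families on $I$. A member $\mc F$ of the resulting collection is either contained in a cube or $\ga$-thin for some $\ga<\iota(\srk\mc F)$. In the second case, $\eta(\ka)<\vep_0\le\iota(\srk\mc F)$. Since $\iota(\srk\mc F)$ is closed under exponentiation, Lemma~\ref{lem:rank} gives $\rk\mc F<\iota(\srk\mc F)$. So all members are homogeneous, and the collection is a basis.
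\end{proof}

The same argument answers Problem 1 of \cite{BrLoTo}, which asks which cardinals carry homogeneous families of infinite small rank.

\begin{corollary}
Let $\om\le\al<\om_1$. An infinite cardinal $\ka$ carries an $\al$-homogeneous family if and only if $\ka<\beth_{\iota(\al)}$. Hence it carries one for some such $\al$ if and only if $\ka<\beth_{\om_1}$.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{prop:obstruction}. If $\ka<\beth_{\iota(\al)}$, then $\eta(\ka)<\iota(\al)$. The construction used for (B.1) gives an $\al^\om$-thin family on $I_\ka$ that contains the singletons and has small rank $\al$. By Lemma~\ref{lem:rank}, its rank is less than $\iota(\al)$.
\end{proof}

\end{document}
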